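# Critical exponents for orbit equivalence between lamplighter-like groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correia and Dumoncel proved that $\mathsf{Shuffler}(\mathbb Z^a)$ and $\mathsf{Shuffler}(\mathbb Z^b)$, with $a>b$, are $\mathrm L^p$ orbit equivalent exactly when $p<b/a$. Their stability theorem compares halo products of the same kind. We remove this restriction for lampjugglers and wreath products built from groups of polynomial growth. For every pair of such groups we determine, up to its boundary, the set of $(p,q)\in(0,1)^2$ for which an $(\mathrm L^p,\mathrm L^q)$ orbit equivalence exists. In particular, $\mathsf{Shuffler}(\mathbb Z^d)$ and $\mathbb Z\wr\mathbb Z^d$ are $\mathrm L^p$ orbit equivalent for all $p<1$. Between finite and infinite lamps there are obstructions that the isoperimetric profile does not detect. For instance, the critical exponent for $(\mathbb Z/2\mathbb Z)\wr\mathbb Z^2$ and $\mathsf{Shuffler}(\mathbb Z^3)$ is $\sqrt2-1$.

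## 1. Introduction

The groups studied here are halo products in the sense of Genevois and Tessera [GT24]. For a normal subgroup $M\lhd H$, a group $\Gamma$ and an integer $r\ge1$, the permutational wreath product and the permutational lampjuggler are
$$\Gamma\wr_{H/M}H=\Big(\bigoplus_{H/M}\Gamma\Big)\rtimes H,\qquad \mathsf{Shuffler}_r(H,M)=\mathsf{FSym}\big(H/M\times\{1,\dots,r\}\big)\rtimes H.$$
We omit $M$ when it is trivial and $r$ when it equals $1$.

**Definition 1.1.** Let $d\ge1$. Consider the pairs $(H,M)$ in which either $H$ has polynomial growth of degree $d$ and $M$ is trivial, or $H=\mathbb Z^n$ and $H/M$ has rank $d$.

- The family $\mathcal F_d$ consists of the groups $F\wr_{H/M}H$ with $F$ finite and non-trivial.
- The family $\mathcal I_d$ consists of the groups $\mathsf{Shuffler}_r(H,M)$ and the groups $\Gamma\wr_{H/M}H$ with $\Gamma$ infinite and of polynomial growth.

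**Quantitative orbit equivalence.** A *coupling* between finitely generated groups $G$ and $G'$ will mean a pair of free probability measure-preserving actions with the same orbits. Following [DKLMT22], it is an $(\mathrm L^p,\mathrm L^q)$ *coupling from $G$ to $G'$* if the word length of the cocycle $c(g,\cdot)\in G'$ is in $\mathrm L^p$ for every $g\in G$, and that of the opposite cocycle is in $\mathrm L^q$. The exponent $0$ imposes no condition. If $p=q$, the groups are $\mathrm L^p$ *orbit equivalent*.

**Earlier work.** Delabie, Koivisto, Le Maître and Tessera showed that couplings pass to wreath products, and that the isoperimetric profile bounds their integrability [DKLMT22]. Correia and Dumoncel extended the stability statement to permutational wreath products, lampjugglers and lampcloners [CD26, Theorem A]. They deduced the threshold $b/a$ for lampshufflers [CD26, Theorem C]. Under conditions on the ranks of the normal subgroups, they obtained it for permutational products too [CD26, Theorem G].

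Delabie, Koivisto and Tessera constructed exponentially integrable measure equivalences between lamplighters over $\mathbb Z$ with different finite lamps [DKT25]. Jiao [Jia26] and Correia [Cor26] have since refined the thresholds given by the isoperimetric profile by logarithmic factors.

**Couplings within a family.** Our first result extends the threshold $b/a$ to groups with different kinds of lamps.

**Theorem A** (see Section 3). *Let $(G,G')$ belong to $\mathcal F_a\times\mathcal F_b$ or to $\mathcal I_a\times\mathcal I_b$.*

1. *If $a=b$, then $G$ and $G'$ are $\mathrm L^p$ orbit equivalent for every $p<1$.*
2. *If $a>b$, $p>0$ and $0\le q<1$, then there is an $(\mathrm L^p,\mathrm L^q)$ coupling from $G$ to $G'$ if and only if $p<b/a$. In particular, $G$ and $G'$ are $\mathrm L^p$ orbit equivalent if and only if $p<b/a$.*

Thus the rank conditions in [CD26, Theorem G] are unnecessary. The theorem also answers [CD26, Question 5.1], on lampjugglers with different values of $r$, for bases of polynomial growth and exponents below $1$. Its proof gives an explicit coupling between a lampshuffler and a wreath product, as requested in [CD26, Question 5.3].

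**Couplings between the two families.** The profiles of groups in $\mathcal F_d$ and $\mathcal I_d$ differ only by a power of $\log\log n$. One might therefore expect the threshold $b/a$ between the families as well. The answer is different.

**Theorem B** (see Sections 4 and 5). *Let $G\in\mathcal F_a$, $G'\in\mathcal I_b$ and $p,q\in(0,1)$. There is an $(\mathrm L^p,\mathrm L^q)$ coupling from $G$ to $G'$ if*
$$p<\frac1a,\qquad q<\frac ab,\qquad pq<\frac1{b+1},\qquad\text{and}\qquad\Big(q<\frac1b\ \text{ or }\ p<\frac1{a+q}\Big).$$
*Conversely, if such a coupling exists, then these conditions hold with $\le$ in place of $<$.*

Taking $p=q$ gives the following.

**Corollary C.** *For $G\in\mathcal F_a$ and $G'\in\mathcal I_b$, the supremum of the $p$ for which $G$ and $G'$ are $\mathrm L^p$ orbit equivalent is*
$$\begin{cases}1/\sqrt2&\text{if }a=b=1,\\[2pt] 1/a&\text{if }a\ge b\text{ and }a\ge2,\\[2pt] \min\Big(\dfrac ab,\ \dfrac{\sqrt{a^2+4}-a}2\Big)&\text{if }a<b.\end{cases}$$

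For example, when $d\ge2$ the critical exponent for $F\wr\mathbb Z^d$ and $\mathsf{Shuffler}(\mathbb Z^d)$ is $1/d$, although the profiles allow every $p<1$. We do not settle the boundary of the region in Theorem B.

**Methods.** Section 3 borrows three devices from computer science:

- the random-permutation assignment described in [BKPTW20, Section 2.1];
- Pătraşcu's spill-over encoding [Pat08];
- change of base by repeated Euclidean division, as in [Dud09, DPT10].

The row-by-row passage from $\mathbb Z$ to $\mathbb Z^d$ in Proposition 3.2 is in the spirit of [TW24]. The obstructions come from counting along a binary tree of cursor moves, an argument reminiscent of the information transfer method of [PD06].

**Plan of the paper.** Section 2 lists the results we use and introduces the spaces on which our groups act. Theorem A is proved in Section 3. Section 4 constructs the couplings of Theorem B, and Section 5 proves their optimality. Section 6 discusses what remains open.

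## 2. Preliminaries

### 2.1. Notations

Logarithms are in base $2$ unless indicated otherwise. The letter $F$ denotes a non-trivial finite group of order $\omega$. Its elements also serve as digits in base $\omega$. Hamming distance is written $d_H$.

The coordinate of an element in the base group is its *cursor*. The *cost* of a change is the word length of the element that performs it. In a wreath product over $\mathbb Z^d$, changing the lamps of a box of volume $V$ containing the cursor, by elements of length at most $m$, costs $O(mV)$. In a lampjuggler, a transposition within distance $t$ of the cursor costs $O(t+1)$.

### 2.2. Orbit equivalence

Write $G\approx G'$ if the groups are $\mathrm L^p$ orbit equivalent for every $p<1$. We use the following results.

**(P1)** For exponents in $(0,1]$, an $(\mathrm L^p,\mathrm L^q)$ coupling and an $(\mathrm L^{p'},\mathrm L^{q'})$ coupling compose to an $(\mathrm L^{pp'},\mathrm L^{qq'})$ coupling [DKLMT22, Section 2]. Hence $\approx$ is an equivalence relation. It is compatible with direct products.

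**(P2)** Bi-Lipschitz equivalent amenable groups admit a coupling with bounded cocycles [Sha04]. Recall that if $G_0$ has index $k$ in $G$, then $G$ is bi-Lipschitz equivalent to $G_0\times\mathbb Z/k\mathbb Z$.

**(P3)** If $H$ has polynomial growth of degree $d$, then $H\approx\mathbb Z^d$ [DLIT25, Theorem 1.6]. If $a>b$, $p<b/a$ and $q<1$, there is an $(\mathrm L^p,\mathrm L^q)$ coupling from $\mathbb Z^a$ to $\mathbb Z^b$ [DKLMT22, Theorem 6.12].

**(P4)** An $(\mathrm L^p,\mathrm L^q)$ coupling from $H$ to $K$ gives one from $\mathsf{Shuffler}_r(H)$ to $\mathsf{Shuffler}_r(K)$ [CD26, Section 3]. Together with one from $\Gamma$ to $\Lambda$, it gives one from $\Gamma\wr H$ to $\Lambda\wr K$ [DKLMT22, Corollary 7.3].

**(P5)** The isoperimetric profile $j_G(n)$ is asymptotically equivalent to $(\log n)^{1/d}$ on $\mathcal F_d$, and to $(\log n/\log\log n)^{1/d}$ on $\mathcal I_d$. See [Ers03, EZ21, CD25], and [CD26, Section 3] for permutational products. For $p\le1$, an $(\mathrm L^p,\mathrm L^0)$ coupling from $G$ to $G'$ forces $j_{G'}^p\preccurlyeq j_G$ [DKLMT22, Theorem 1.1]. Suppose that $j_G\simeq f^{1/a}$ and $j_{G'}\simeq f^{1/b}$, where $a>b$ and $f$ is $\log$ or $\log/\log\log$. Then there is no $(\mathrm L^{b/a},\mathrm L^0)$ coupling from $G$ to $G'$ [Cor25, Theorem B].

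### 2.3. Towers

The following is a variant of the Følner tiling spaces of [DKLMT22].

A *tower* consists of integers $B_j\ge2$ with $\log B_j\asymp j$, and non-empty finite sets $A_j$, for $j\ge1$. Put $V_j=B_1\cdots B_j$. We write $u_j\lessapprox v_j$ for $u_j\le v_jV_j^{o(1)}$. Since $\log V_j\asymp j^2$, we have $B_{j+1}\lessapprox1$ and $(Cj^2)^j\lessapprox1$ for each constant $C$.

Let $T_j$ be the ordered rooted tree of height $j$ in which a vertex of height $i\ge1$ has $B_i$ children. Let $C_j$ be the set of its labellings, where a vertex of height $i\ge1$ has a label in $A_i$. Let $X_j$ be the set of labellings with a marked leaf, called the cursor.

Restriction to the subtree containing the cursor maps $X_j$ onto $X_{j-1}$ with fibres of equal size. The *space of the tower* is the inverse limit $X$, with the limit of the uniform measures. Its points are infinite labelled trees with a cursor.

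A change of labels and cursor has *level* at most $j$ if it takes place in the subtree of height $j$ containing the cursor. Changes of finite level define the *tail relation*. It preserves the measure, since the $X_j$-component is uniform and independent of the remaining data.

**Moving the cursor.** Fix $d$. Identify the leaves of $T_j$ with a box in $\mathbb Z^d$, obtained by stacking $B_j$ copies of the previous box in the direction of its shortest side. Every side has length $V_j^{1/d+o(1)}$. Almost surely the leaves of the infinite tree form a copy of $\mathbb Z^d$, so $\mathbb Z^d$ acts by moving the cursor. A generator has level $j$ with probability $\lessapprox V_j^{-1/d}$.

**The lamplighter tower.** Almost surely each leaf is the first leaf of a largest finite subtree. *Attach* it to the parent of the root of that subtree. A vertex of height $j$ receives $B_j-1$ leaves. Together with its descendants, it receives all the leaves below it except the first.

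Thus, when $A_j=F^{B_j-1}$, a labelling is a lamp configuration. The group $F\wr\mathbb Z^d$ then acts freely on $X$ and generates the tail relation. A lamp generator has level $j$ with probability at most $1/V_{j-1}$.

**Checking integrability.** It suffices to consider generators. Suppose that a generator has level $j$ with probability $\lessapprox V_j^{-\alpha}$, and that its cost in the other group then has conditional mean $\lessapprox V_j^\beta$. By Jensen's inequality, the cost is in $\mathrm L^p$ whenever $p\le1$ and $p\beta<\alpha$.

## 3. Quantitative orbit equivalence: stability under changes of lamps

### 3.1. Absorbing direct factors

**Lemma 3.1.** *Let $W=\Lambda\wr\mathbb Z^d$, where $\Lambda=F$ or $\Lambda=\mathbb Z^k$ with $k\ge1$. Then $W\times\mathbb Z^n\times E\approx W$ for all $n\ge0$ and all finite groups $E$.*

*Proof.* Since $\mathbb Z\times E$ is bi-Lipschitz equivalent to $\mathbb Z$, it suffices to prove $W\times\mathbb Z\approx W$.

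First let $\Lambda=F$. Use the lamplighter tower with $B_j=\omega^{dj}$. Let $\mathbb Z$ act on the $\omega$-adic integers $Y$, and group their digits into consecutive blocks $y_j\in F^j$. A change in $X\times Y$ has level at most $j$ if it does so in $X$ and fixes $y_i$ for $i>j$.

Let $\rho_j$ consist of the first $j(j-1)/2$ digits of the label of the cursor's ancestor of height $j$. Define $X\times Y\to X$ by overwriting $\rho_{j+1}$ with $(\rho_j,y_j)$, simultaneously for all $j$. As $\rho_1$ is empty, this is a measure isomorphism. It maps orbits onto orbits.

A generator on either side has level $j$ with probability $\lessapprox V_j^{-1/d}$. Its effect on the other side has level at most $j+1$. It changes $O(j^3)$ lamps, because, apart from at most one lamp, only the blocks $\rho_i$ above the old and new cursors are involved. Changing $y_1,\dots,y_{j+1}$ costs at most $V_{j+1}^{1/d}$. The total cost is therefore $\lessapprox V_j^{1/d}$, as required.

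The isomorphism preserves the cursor. We may therefore place an independent point of a free probability measure-preserving $\mathbb Z^k$-space at each leaf, on both sides. This proves the result for $\Lambda=F\times\mathbb Z^k$. The case $\Lambda=\mathbb Z^k$ follows from (P2) and (P4). ∎

### 3.2. Finite lamp groups

**Proposition 3.2.** *For non-trivial finite groups $F,F'$ and every $d\ge1$, we have $F\wr\mathbb Z^d\approx F'\wr\mathbb Z^d$.*

*Proof.* By Lemma 3.1, we may multiply both groups by $\mathbb Z$. Each is then a semidirect product of its lamp subgroup with $\mathbb Z^2\times\mathbb Z^{d-1}$, in which the second coordinate of $\mathbb Z^2$ acts trivially.

*Step 1: aligning the sites.* Put $\alpha=\log|F|/\log|F'|$ and $A=\operatorname{diag}(\alpha,\alpha^{-1})$. Write $A$ as a product of elementary shears and round each shear. This gives a bijection of $\mathbb Z^2$ at bounded distance from $A$.

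For large $C_0$, the bijections $\beta$ of $\mathbb Z^2$ with
$$\beta(0)=0,\qquad |\beta(u)-\beta(v)-A(u-v)|\le C_0\quad(u,v\in\mathbb Z^2)$$
therefore form a non-empty compact space. The action $(u\beta)(v)=\beta(u+v)-\beta(u)$ has an invariant probability measure. Take its product $Z$ with a free action. Define a second action by letting $u'$ act as $\beta^{-1}(u')$. We obtain a coupling of $\mathbb Z^2$ with itself, with bounded cocycles.

Let $\phi(i)$ be the minimum, over $k$, of the first coordinate of $\beta(i,k)$. Then $\phi(i)=\alpha i+O(1)$, and $\phi$ is equivariant under changes of origin.

Fix a large integer $w$. By adding an odometer factor to $Z$, cut $\mathbb Z$ equivariantly into intervals of length $w$, forming the leaves of a tree with $B_j=2^j$. Match the interval $[i,i+w)$ of $F$-sites with the interval $[\phi(i),\phi(i+w))$ of $F'$-sites. Attach leaves to vertices as in Section 2.3.

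Let $N_v$ and $N_v'$ be the numbers of $F$- and $F'$-configurations on the intervals attached to $v$. We number these configurations from $0$ and regard them as labels. Let $\rho_v$ be the product of $N_u/N_u'$ over $v$ and its descendants. The intervals involved form a single interval, so $C^{-1}\le\rho_v\le C$ with $C$ independent of $w$. Choose $w$ so that $N_v,N_v'\ge(4C)^{B_j}$ at every height $j\ge1$.

*Step 2: changing base.* Let $\widehat{\mathbb Z}$ be the profinite integers with Haar measure. The map $(\xi,t)\mapsto\xi+Nt$ is a measure isomorphism $\{0,\dots,N-1\}\times\widehat{\mathbb Z}\to\widehat{\mathbb Z}$.

We define a map $\Phi_v$ that takes an $F$-labelling of the subtree of $v$ and an *input* $t\in\widehat{\mathbb Z}$, and returns an $F'$-labelling and an *output* $t'\in\widehat{\mathbb Z}$. At a leaf, $t'=t$. At a vertex with label $\xi$ and children $v_1,\dots,v_B$:

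- put $t_0=\xi+N_vt$;
- for $i=1,\dots,B$, apply $\Phi_{v_i}$ with input $t_{i-1}$, and call the output $t_i$;
- write $t_B=\xi'+N_v't'$ with $0\le\xi'<N_v'$, and give $v$ the label $\xi'$.

By induction, $\Phi_v$ is a measure isomorphism. Its inverse has the same form.

Put $E=2C+2$. We claim that if two inputs differ by an integer $\delta$, then, whatever the two labellings, the outputs differ by an integer $\delta'$ with
$$|\delta'-\rho_v\delta|\le E.\tag{3.1}$$
Indeed, $t_0$ changes by $N_v\delta$ up to an error of at most $N_v$. By induction, the errors made at the children contribute at most $EBC^B\le E(2C)^B$ to $t_B$. Hence
$$|\delta'-\rho_v\delta|\le\rho_v+1+E\,2^{-B}\le E.$$

*Step 3: the coupling.* Passing from the labelling and input at a vertex to those at a child preserves the measure. For $z\in Z$, let $\Omega_z$ be the resulting inverse limit. A point of $\Omega_z$ specifies an $F$-configuration, an $F'$-configuration, and consistent inputs and outputs at all vertices. Call two points equivalent if, for some $v$, they agree outside the subtree of $v$ and have the same input and output at $v$. Within a class, either configuration determines the point.

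Change an $F$-lamp attached at height $i$. For its ancestor $v$ of height $j>i$, recompute $\Phi_v$ with the same input. By (3.1), $t_B$ changes by at most $E(2C)^{B_j}$. Since $\xi'$ is uniform, the output changes with probability $O(2^{-B_j})$. Almost surely the output is unchanged for some $j$, and we obtain an equivalent point.

Thus $\bigoplus_{\mathbb Z}F$ acts freely, with the equivalence classes as orbits. The action preserves the measure, since at all large heights it permutes labellings and fixes the input. By symmetry, the same holds for $\bigoplus_{\mathbb Z}F'$.

The two origins lie in leaves at bounded distance. For either group, the lamp at the origin is therefore attached at height at least $j$ with probability $O(1/V_{j-1})$. Changing it affects data beyond height $j$ with probability $\lessapprox V_j^{-1}$. Otherwise it costs $O(V_j)$ in the other group. This cost is in $\mathrm L^p$ for all $p<1$.

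Finally, over each $z$ take independent copies of $\Omega_z$ indexed by $\mathbb Z^{d-1}$. Let $\mathbb Z^{d-1}$ shift the copies, and let each of the two actions of $\mathbb Z^2$ move the origin. This gives the required coupling. ∎

### 3.3. Two encodings

The first encoding is the random-permutation assignment described in [BKPTW20].

**Lemma 3.3.** *Let $n'\le n$. There is a random family of bijections $\eta_S\colon\{1,\dots,n'\}\to S$, indexed by the $n'$-element subsets of $\{1,\dots,n\}$, such that*
$$\mathbb E\,d_H(\eta_S,\eta_{S'})\le2\ln(n+1)\,|S\setminus S'|.$$

*Proof.* Choose independent uniform orders $<_1,\dots,<_{n'}$ on $\{1,\dots,n\}$. Let $\eta_S(i)$ be the $<_i$-least element of $S$ not yet chosen.

Suppose that $|S\setminus S'|=1$. At each step the two remaining sets differ by at most one exchange. When they have $t$ elements, the choices differ with probability at most $2/(t+1)$. Sum over $t$. The general case follows from the triangle inequality. ∎

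The second encoding adapts [Pat08]. Fix $r$ and $j_0$, and let $B_j=2^{j+j_0}$ and $n_j=rV_j$. A word is *balanced* if all letters of its alphabet occur equally often.

**Lemma 3.4.** *Let $A_j$ be the set of balanced words of length $n_j$ on $B_j$ letters, and let $N_j=|A_j|$. For large $j$, there is a bijection $\kappa\colon A_j\to\{0,\dots,N_j-1\}$ with the following properties.*

1. *Outside an exceptional set of words of proportion at most $2^{-B_j}$, the binary expansions of $\kappa(\chi)$ and $\kappa(\chi')$ differ in $\lessapprox d_H(\chi,\chi')$ places.*
2. *For uniform $\xi$, with addition modulo $N_j$,*
$$\sum_{e:\,2^e<N_j}\mathbb E\,d_H\big(\kappa^{-1}(\xi),\kappa^{-1}(\xi+2^e)\big)\lessapprox V_j.$$

*Proof.* Drop the index $j$. Put $t=rB^2$ and $L=t\log B$, so that $L\lessapprox1$. Cut a word into blocks of length $t$. Their number is a power of two, and we regard them as the leaves of a binary tree.

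The *type* of a word is its vector of letter counts. Let $Q_t(k)$ be the number of words of length $t$ and type $k$, and set
$$Q_{2\ell}(k)=\Big\lceil2^{-L}\sum_{k'+k''=k}Q_\ell(k')Q_\ell(k'')\Big\rceil.$$
To a node whose word has length $\ell$ and type $k$, we assign a *spill* in $[0,Q_\ell(k))$. At a leaf, it is the index of the word among the words of its type. At an internal node, number the possible triples consisting of the left child's type and the two children's spills. Write the index of the actual triple as $2^Ls+u$ with $0\le u<2^L$. The spill is $s$, and the node stores the $L$ bits of $u$.

There are $n\log B-L$ stored bits in all. Use them as the low binary digits of an integer, with the spill of the root above them. This code is injective on words of type $k$. Its values lie below $N'(k)=Q_n(k)2^{-L}B^n$.

Let $w_\ell=2^{-L}\sum_kQ_\ell(k)$ and $\delta=(n+1)^B2^{-L}$. Then $w_t=1$ and $w_\ell^2\le w_{2\ell}\le w_\ell^2+\delta$, so $w_n\le \exp(n\delta)$. Now $\sum_kN'(k)=w_nB^n$, and each $N'(k)$ is at least the number of words of type $k$. The balanced type is the most frequent, so $N\ge B^n(n+1)^{-B}$. For this type and large $j$,
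$$\frac{N'(k)-N}{N}\le2n(n+1)^{2B}2^{-L}\le2^{-B}.$$
Call a balanced word exceptional if its code is at least $N$. Reassign the exceptional words to the unused integers below $N$. This defines $\kappa$.

Attribute the bits of the final spill to the root. If two words differ, their codes differ only in bits belonging to ancestors of the differing blocks. This proves (1).

Conversely, a block of a balanced word is determined by the bits belonging to its ancestors. Give each bit a weight equal to the length of the word at its node. The total weight is $O(Ln\log n)$.

If adding $2^e$ does not overflow, it changes bit $e+i$ only when the preceding $i$ bits equal $1$. For a uniform integer in $[0,N)$, this has probability at most $2^{-i}$. Such additions between non-exceptional words therefore contribute $O(Ln\log n)$ to (2). Overflows contribute at most $n\sum_e2^e/N\le2n$. Exceptional words contribute $O(2^{-B}n\log N)$. ∎

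### 3.4. Lampshufflers and lampjugglers

**Proposition 3.5.** *For all $r,d\ge1$, we have $\mathsf{Shuffler}_r(\mathbb Z^d)\approx\mathbb Z^{rd}\wr\mathbb Z^d$.*

*Proof.* Take $B_j$, $n_j$ and $A_j$ as above, except that $A_1$ is the set of permutations of $n_1$ objects. Identify $A_j$ with $\{0,\dots,N_j-1\}$ by Lemma 3.4, and arbitrarily for small $j$. Put
$$K_j=rdV_j,\qquad\Delta_j=\frac{\log N_j}{K_j},\qquad m_j=2^{\Delta_1+\dots+\Delta_j}.$$
Since $N_j\ge(B_j/\mathrm e)^{n_j}$, we can choose $j_0$ so that all $\Delta_j\ge1$. Also $2^{\Delta_j}\lessapprox1$, and
$$m_j=(n_j!)^{1/K_j}=V_j^{1/d+o(1)}.$$

Both groups will act on the space $X$ of this tower, with the same action of $\mathbb Z^d$. The actions depend on independent random parameters $\eta^{(j)}$ and $s_j$. We add these to the space as invariant coordinates.

*Step 1: the lampjuggler action.* Give each leaf $r$ slots. We identify $C_j$ with the set of bijections $\pi$ from $\{1,\dots,n_j\}$ to the slots of $T_j$.

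For $j\ge2$, label the root by the word recording which child's subtree contains $\pi(i)$, for each $i$. If $S$ is the set of indices sent to a given child, label its subtree using $\pi\circ\eta_S^{(j)}$. Here $\eta^{(j)}$ comes from Lemma 3.3.

Permuting the slots of a subtree changes only the labels of that subtree. Hence $\mathsf{Shuffler}_r(\mathbb Z^d)$ acts freely on $X$ and generates the tail relation.

*Step 2: the wreath product action.* For each vertex $v$, we define a finite-index lattice $\Lambda_v$, with a basis, in the sum of the groups $\mathbb Z^{rd}$ at the leaves below $v$. At a leaf, take the whole group with its standard basis.

At height $j\ge1$, drop the index $j$. List the basis vectors of the children in a fixed order, and rotate the list by a uniform $s_j\in\mathbb Z/K\mathbb Z$. Call the result $\varepsilon_0,\dots,\varepsilon_{K-1}$. Put $e_u=\lfloor u\Delta\rfloor$.

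Each integer $\xi\ge0$ has a unique expansion $\sum_u\xi_u2^{e_u}$ with $0\le\xi_u<2^{e_{u+1}-e_u}$ for $u<K-1$. Set $\widehat\xi=\sum_u\xi_u\varepsilon_u$. Let $\Lambda_v$ be the kernel of the map from the sum of the children's lattices to $\mathbb Z/N\mathbb Z$ given by $\varepsilon_u\mapsto2^{e_u}$. It has the basis
$$2^{e_{u+1}-e_u}\varepsilon_u-\varepsilon_{u+1}\quad(u<K-1),\qquad\widehat N.\tag{3.2}$$
Each $\varepsilon_u$ occurs in at most three of these vectors, with coefficients $O(2^\Delta)$. Regarded as lamp configurations, the basis vectors at height $j$ therefore have
$$\text{mean $\ell^1$-norm at most }C^jm_j\quad\text{and mean support size at most }3^j.\tag{3.3}$$

To add a lamp generator, work upwards from the cursor. A vertex $v$ with label $\xi$ receives a *carry* $\gamma$ in the sum of its children's lattices. Write $\widehat\xi+\gamma=\widehat{\xi'}+\gamma'$ with $0\le\xi'<N$ and $\gamma'\in\Lambda_v$. The new label is $\xi'$, and $\gamma'$ passes to the parent. Let $\|\gamma'\|$ denote its $\ell^1$-norm in the basis (3.2).

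Suppose that $\gamma=\varepsilon_u$, with $u$ and $\xi$ independent and uniform. Without overflow, $\|\gamma'\|$ is the number of carries in the addition. It is at least $i$ with probability at most $2\cdot2^{-i\Delta}$. Overflow has probability $O(2^{-\Delta}/K)$. In that case, comparing the two additions $\xi+2^{e_u}=\xi'+N$ gives $\|\gamma'\|\le2K$. Thus $\mathbb E\|\gamma'\|=O(2^{-\Delta})$. By inversion, the same holds for $\gamma=-\varepsilon_u$.

A general incoming carry is independent of $\xi$ and $s_j$. Add it one basis vector at a time. The label stays uniform, and $s_j$ makes each index uniform. The carry $\gamma_j$ leaving height $j$ therefore satisfies
$$\mathbb E\|\gamma_j\|\le C^j/m_j\lessapprox V_j^{-1/d}.\tag{3.4}$$
In particular, the procedure stops almost surely.

By induction, the sums of the vectors $\widehat\xi$ over the subtree of $v$ represent distinct cosets of $\Lambda_v$ for distinct labellings. Hence a finite change of labels is determined by the lamp configuration $\sum(\widehat{\xi'}-\widehat\xi)$, where the sum is over all vertices. The procedure shows that almost surely every finitely supported configuration occurs. This defines a free action of $\mathbb Z^{rd}\wr\mathbb Z^d$ generating the tail relation.

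*Step 3: the cost of a lamp generator.* Change the labels one height at a time. At height $j$, we perform $t=\|\gamma_{j-1}\|$ additions of numbers $\pm2^{e_u}$, each with $u$ uniform.

Condition on $\gamma_{j-1}$. By Lemma 3.4(2), the word changes in $\lessapprox t$ letters on average. The old and new words are independent of $\eta^{(j)}$. By Lemma 3.3, the bijection $\pi$ also changes in $\lessapprox t$ places on average. The conditional mean cost is therefore $\lessapprox tV_j^{1/d}$.

Since $t^p\le t$, Jensen's inequality and (3.4) bound the $p$-th moment of the total cost by $\sum_jV_j^{(p-1)/d+o(1)}$. This is finite for $p<1$.

*Step 4: the cost of a generating transposition.* Let $j\ge1$ be least such that both slots lie below the cursor's ancestor of height $j$. This event depends only on the cursor and has probability $\lessapprox V_j^{-1/d}$. Condition on it.

Let $H_i$ be the total Hamming distance between the old and new bijections at vertices of height $i$. Then $H_j=2$. The bijection at height $j$ is uniform and independent of the parameters. The bijections at height $i$ are therefore independent of $\eta^{(i)}$, and Lemma 3.3 gives
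$$\mathbb EH_{i-1}\le(1+2\ln(n_i+1))\,\mathbb EH_i.$$
The mean number of letters changed in all the labels is thus at most $j(Cj^2)^j\lessapprox1$.

The mean number of binary digits changed is also $\lessapprox1$. Indeed, a label of height $i<\sqrt j$ has only $V_j^{o(1)}$ digits. At the other heights Lemma 3.4(1) applies, unless an old or new label is exceptional. Both labellings are uniform, so this has probability $O(V_j2^{-2^{\sqrt j}})$, which is smaller than every negative power of $V_j$.

Each changed digit contributes at most one term $c\varepsilon_u$, with $|c|\lessapprox1$, to $\sum(\widehat{\xi'}-\widehat\xi)$. The positions of these digits are independent of the rotations $s_i$. By (3.3), each term has mean cost $\lessapprox m_j+3^jV_j^{1/d}\lessapprox V_j^{1/d}$. This cocycle is therefore also in $\mathrm L^p$ for all $p<1$. ∎

### 3.5. Proof of Theorem A

The group $\mathbb Z^k\wr\mathbb Z^d$ embeds with index $k$ in $\mathbb Z\wr\mathbb Z^d$. By (P2) and Lemma 3.1, we get $\mathbb Z^k\wr\mathbb Z^d\approx\mathbb Z\wr\mathbb Z^d$. For standard products, (P3), (P4) and Propositions 3.2 and 3.5 now give
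$$G\approx(\mathbb Z/2\mathbb Z)\wr\mathbb Z^d\quad(G\in\mathcal F_d),\qquad G\approx\mathbb Z\wr\mathbb Z^d\quad(G\in\mathcal I_d).\tag{3.5}$$

For a permutational product, write $\mathbb Z^n=\mathbb Z^d\oplus M_1$, where $M$ has finite index $k$ in $M_1$. The preimage of $\mathbb Z^d\oplus M$ has index $k$. It is isomorphic to $W\times M$, where $W$ is $F^k\wr\mathbb Z^d$, $\Gamma^k\wr\mathbb Z^d$ or $\mathsf{Shuffler}_{rk}(\mathbb Z^d)$. So (P2) and Lemma 3.1 give (3.5) in this case too. This proves (1).

In (2), existence follows from (3.5), (P3), (P4) and (P1). The converse follows from (P5). ∎

## 4. Construction of couplings between the two families

By (3.5) and (P1), replacing a group by another in its family loses an arbitrarily small amount in the exponents. The sufficient conditions in Theorem B are open and the necessary conditions are closed. For the rest of the proof we may therefore take
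$$G=F\wr\mathbb Z^a,\qquad G'=\mathbb Z\wr\mathbb Z^b,\qquad p,q\in(0,1).$$
The next two propositions prove the existence statement.

### 4.1. Keeping the lamps in place

In the first coupling, a move of the cursor of $G'$ changes very few lamps of $G$.

**Proposition 4.1.** *If $q<a/b$ and $p<1/(a+q)$, there is an $(\mathrm L^p,\mathrm L^q)$ coupling from $G$ to $G'$.*

*Proof.* The conditions are open, so by Lemma 3.1 it suffices to couple $G\times\mathbb Z^a$ with $G'\times\mathbb Z$. Choose $\lambda>q/a$ with $p(1+\lambda)<1/a$.

*The actions.* Let $X$ be the space of the lamplighter tower for $G$ with $B_j=\omega^{j+1}$. Read the first $j+1$ digits of a label in $A_j$ as an element of $\mathbb Z/B_j\mathbb Z$, called its *shift*.

For a second tower, choose $B_j'\in[2,B_j]$ inductively to be the least integer such that
$$V_j/V_j'\le\max(1,\lambda\log_\omega V_j),\qquad\text{where }V_j'=B_1'\cdots B_j'.$$
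Then $B_j/B_j'=O(j^2)$, and minimality gives $V_j/V_j'\sim\lambda\log_\omega V_j$. Put
$$A_j'=A_j\times C_{j-1}^{\,B_j-B_j'}.$$
A labelling in $C_j'$, like one in $C_j$, consists of $V_j-1$ digits. Let $X'$ be the space of this tower.

Distribute the digits of each label as evenly as possible among the leaves below its vertex. The digits received by a leaf, ordered by height, form an $\omega$-adic integer. Letting the lamps add to these integers gives a free action of $G'$ generating the tail relation.

A leaf receives $(\lambda+o(1))\log_\omega V_j$ digits from heights at most $j$. So a lamp generator has level $j$ with probability $\lessapprox V_j^{-\lambda}$, and every change of level $j$ costs $\lessapprox V_j^{1+\lambda}$ in $G'$.

Let the additional factor $\mathbb Z^a$ act on $Y=\prod_j\{0,\dots,B_j'-1\}$ by the cursor action of Section 2.3. Let the additional factor $\mathbb Z$ act on $Y'=\prod_j\mathbb Z/B_j\mathbb Z$ as an odometer. Levels in $X\times Y$ and $X'\times Y'$ are defined as in Lemma 3.1.

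*The isomorphism.* Define bijections $\Theta_j\colon C_j'\to C_j$ recursively. The root keeps the $A_j$-component of its label. List the images under $\Theta_{j-1}$ of its $B_j'$ subtrees, followed by the $B_j-B_j'$ labellings stored in its label. Rotate this list by the shift of the root, and use it to label the $B_j$ subtrees. Each digit is copied to one position, which depends only on the shifts of its vertex and its ancestors.

Consider a point of $X'\times Y'$. At the cursor's ancestor of height $j$, let $e_j$ be the shift and let $c_j'$ be the index of the child leading to the cursor. Define its image in $X\times Y$ as follows.

- Apply the maps $\Theta_j$.
- Place the cursor along the path with indices $c_j=c_j'+e_j\bmod B_j$.
- On this path, overwrite the shift at height $j$ with $y_j'$.
- Set $y_j=c_j'$.

From the image we recover $c_j'=y_j$, $e_j=c_j-y_j$ and $y_j'$, and then all the labels. We obtain compatible bijections at all finite heights, and hence a measure isomorphism. It preserves levels.

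*The cocycles.* A generator of $G\times\mathbb Z^a$ has level $j$ with probability $\lessapprox V_j^{-1/a}$, and then costs $\lessapprox V_j^{1+\lambda}$. This gives $\mathrm L^p$-integrability.

A cursor generator of $G'$, or the generator of the factor $\mathbb Z$, has level $j$ with probability $\lessapprox V_j^{-1/b}$. The only lamps of $G$ that it changes are the $O(j^2)$ shift digits above the old and new cursors. It costs $\lessapprox V_j^{1/a}$, and $q/a<1/b$.

A lamp generator of level $j$ changes $O(j^2)$ digits. Those that are not shift digits cost $\lessapprox V_j^{1/a}$ in total. Changing the shift at height $i$ costs $O(V_i)$. This has probability at most $(i+1)/V_i'$, since the cursor must be at a leaf holding one of its digits. The $q$-th moment is therefore bounded by
$$\sum_jV_j^{q/a-\lambda+o(1)}+\sum_iV_i^{q-1+o(1)}<\infty.\qquad∎$$

### 4.2. Moving the lamps with the cursor

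When $q<1/b$, a move out of a box of $G'$ can afford to rewrite all the digits in that box.

**Proposition 4.2.** *If $p<1/a$, $q<1/b$ and $pq<1/(b+1)$, there is an $(\mathrm L^p,\mathrm L^q)$ coupling from $G$ to $G'$.*

*Proof.* Choose $\theta$ with $\max(b,p(b+1))<\theta<1/q$. Write $\mathbb Z_\omega$ for the $\omega$-adic integers. The groups act freely on
$$X=\mathbb Z_\omega^a\times F^{\mathbb Z^a},\qquad X'=\mathbb Z_\omega^b\times\mathbb Z_\omega^{\mathbb Z^b}.$$
The first factors determine nested cubes containing the cursors. In $X$, use the cubes $Q_j$ of side $R_j=\omega^{\lceil\theta j\rceil+j_0}$ for $j\ge1$, and set $Q_0=\varnothing$. In $X'$, use the cubes $Q_j'$ of side $\omega^j$ for $j\ge0$.

The *stage $j$ coordinates* of $X$ are the lamps of $Q_j\setminus Q_{j-1}$ and the digits locating $Q_{j-1}$ in $Q_j$. For $j=1$, these digits locate the cursor. The set $Q_j\setminus Q_{j-1}$ is a union of boundedly many cubes. List its lamps along Hamiltonian paths of these cubes. Changing the first $t$ lamps then costs $O(R_j+t)$.

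The coordinates of $X'$ are of two kinds.

- The *stream* lists the units digits of the lamps, first in $Q_0'$, then in $Q_1'\setminus Q_0'$, and so on.
- The *packet $j$* consists of the $b$ digits locating $Q_{j-1}'$ in $Q_j'$, and the lamp digits indexed by $(Q_j'\times[1,j])\setminus(Q_{j-1}'\times[1,j-1])$.

In both spaces the coordinates are independent uniform digits. Almost everywhere, orbits are the classes of eventual agreement.

Packet $j$ has at most $b+j\omega^{bj}$ digits. For large $j_0$, this is at most half the number of lamps at stage $j$. Copy packet $j$ into the first of these lamps. Fill the other coordinates of stage $j$ with the next unused terms of the stream. This defines an orbit equivalence, in which stages $1,\dots,j$ use $\asymp R_j^a$ terms of the stream.

Except with probability $O(1/R_j)$, a generator of $G$ changes only stages at most $j$. This affects packets at most $j$ and the first $O(R_j^a)$ terms of the stream. It costs $O(R_j^a+\omega^{(b+1)j})$ in $G'$. Since $ap<1$ and $p(b+1)<\theta$, the cocycle is in $\mathrm L^p$.

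Except with probability $O(\omega^{-j})$, a generator of $G'$ changes only packets at most $j$ and the first $\omega^{bj}$ terms of the stream. These terms lie in stages at most $i$, where $R_i^a=O(\omega^{bj})$. An arbitrary change in these stages costs $O(\omega^{bj})$ in $G$. Each packet $l$ with $i<l\le j$ costs a further $O(R_l+l\omega^{bl})=O(R_l)$. The total is $O(\omega^{\theta j})$. Since $\theta q<1$, this cocycle is in $\mathrm L^q$. ∎

## 5. Optimality of the couplings

Fix an $(\mathrm L^p,\mathrm L^q)$ coupling $X_0$ from $G=F\wr\mathbb Z^a$ to $G'=\mathbb Z\wr\mathbb Z^b$. Write the actions on the right. The cocycle identity, subadditivity of $t^p$ and Markov's inequality give
$$\mathbb P(|c(g,x)|>t)=O(|g|\,t^{-p}).\tag{5.1}$$
The same estimate, with exponent $q$, holds for the opposite cocycle.

### 5.1. Cells and local estimates

Extend the coupling to
$$X=X_0\times\mathbb Z_2^a\times\mathbb Z_2^b\times\mathbb Z_2^{\mathbb Z^b},$$
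where $\mathbb Z_2$ denotes the $2$-adic integers. The group $G$ acts on $\mathbb Z_2^a$ through its base, and $G'$ acts on the last two factors as in Section 4.2. Each group acts on the other's factors through the cocycle. The cocycles are unchanged. Estimate (5.1) also applies conditionally when $g$ is independent of the $X_0$-coordinate.

Each orbit is a copy of both groups. A point has a $G$-cursor and a value in $F$ at each site of $\mathbb Z^a$. We call these sites *$G$-cells*. It also has a $G'$-cursor and a $2$-adic integer at each site of $\mathbb Z^b$. The digit of weight $2^i$ at site $u$ is its value at the *$G'$-cell* $(u,i)$, which has *height* $i$. Changing the base point of the orbit only translates the cells and renames the values in $F$.

The odometer coordinates partition both bases into nested dyadic cubes. Let $Q_\rho(x)$ and $Q_\rho'(x)$ be the cubes of side $\rho$ containing the two cursors of $x$. Let $L_m$ be the set of all $G'$-cells of height less than $\log m$. All scales below are powers of two, rounded when necessary.

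Adding an integer $n$ to a uniform $2$-adic integer changes a digit of height at least $\log m$ with probability at most $|n|/m$. We will use this repeatedly.

Let $U$ be a finite set of $G$-cells and $U'$ a set of $G'$-cells. Denote by $[x;U,U']$ the set of points in the orbit of $x$ that have the same two cursors as $x$, and agree with $x$ at all cells outside $U$ and $U'$. Put
$$h(x;U,U')=\log\big|[x;U,U']\big|.$$
This is non-decreasing in both sets, and
$$h(x;U,U')\le\min(|U|\log\omega,\ |U'|).\tag{5.2}$$
If $U$ and $U'$ are fixed relative to the cursors, the sets $[x;U,U']$ are the classes of a finite subrelation of the orbit relation. For any finite subrelation, a random point is uniform in its class.

**Lemma 5.1.** *Let $\tau>0$. Each of the following statements fails with probability at most $2^{-\tau}$.*

1. *Fix a finite subrelation, a measurable function $D$ and a finite set $\mathcal D$. If $D(x)\in\mathcal D$, then a proportion at least $2^{-\tau}/|\mathcal D|$ of the class of $x$ has the same value of $D$ as $x$.*
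2. *Fix pairs $(U_0,U_0')$ and $(U_1,U_1')$ relative to the cursors, with $U_0\cap U_1=\varnothing$ or $U_0'\cap U_1'=\varnothing$. Then*
$$h(x;U_0\cup U_1,U_0'\cup U_1')\ge h(x;U_0,U_0')+h(x;U_1,U_1')-\tau.$$

*Proof.* For (1), sum within each class over the values in $\mathcal D$ that are too rare.

For (2), let $A$ be a class for the union. The values on the two disjoint sets of cells embed $A$ in a Cartesian product. The two smaller classes of $x$ lie in its row and its column. If $r_i$ and $c_j$ are the row and column sizes, then
$$\frac1{|A|}\sum_{(i,j)\in A}\frac{r_ic_j}{|A|}\le1.$$
Apply Markov's inequality. ∎

**Lemma 5.2.** *There is an integer $K\ge2$ such that the following hold as $\rho\to\infty$.*

1. *If $m\ge\rho^K$, then with probability $1-O(1/\rho)$,*
$$h\big(x;Q_\rho(x),Q_m'(x)\times[0,\log m)\big)\ge\rho^a\log\omega-O(\log m).$$
2. *If $\sigma^bm=o(\rho^q)$ and $J\subset\{0,\dots,\log m\}$, then with probability $1-o(1)$,*
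$$h\big(x;Q_\rho(x),Q_\sigma'(x)\times J\big)\ge\sigma^b|J|-O(\log\rho).$$

*Proof.* (1) Resample the $G$-cells in $Q_\rho(x)$ uniformly. This applies an element of length $O(\rho^a)$ that is independent of the $X_0$-coordinate. By (5.1), its cocycle has length at most $\rho^{(a+1)/p}$ with probability $1-O(1/\rho)$.

Take $K\ge(a+1)/p+1$. With probability $1-O(1/\rho)$, the $G'$-cursor stays in $Q_m'(x)$, and only $G'$-cells in $Q_m'(x)\times[0,\log m)$ change. By Markov's inequality, outside a set of $x$ of measure $O(1/\rho)$, at least half of the resamplings have these properties.

These resamplings form the class of $x$ in a finite subrelation. Apply Lemma 5.1(1), with $\tau=\log\rho$, to the position of the $G'$-cursor in its cube.

(2) Resampling $Q_\sigma'(x)\times J$ applies an element of $G'$ of length $O(\sigma^bm)$, again independent of the $X_0$-coordinate. Its cocycle has length $o(\rho)$ in probability. With probability $1-o(1)$, the $G$-cursor and all changes of $G$-cells stay in $Q_\rho(x)$. Conclude as in (1). ∎

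### 5.2. A gluing inequality

A cursor move of length $t$ with an $\mathrm L^s$ cocycle can usually be described by about $t^{1/s}$ bits. If $s>1/d$, this is negligible compared with the volume $t^d$. We use this to add up local estimates obtained at different cursor positions.

Choose one of the two groups and call it the *moving group*. Put $(d,s)=(a,p)$ if it is $G$, and $(d,s)=(b,q)$ if it is $G'$. Let $\sigma<R$ and $k=d\log(R/\sigma)$.

List the digits of its odometer with weights in $[\sigma,R)$ in order of increasing weight. Let $\theta_i$ be the cursor move that flips the $i$-th of these digits. The $\theta_i$ are commuting measure-preserving involutions. For $w\in\{0,1\}^k$, put
$$x_w=\theta_1^{w_1}\cdots\theta_k^{w_k}x.$$
The moving cursors of these points visit each dyadic $\sigma$-cube of the $R$-cube of $x$ once.

**Proposition 5.3.** *Let $\mathcal P$ be a family of $R^{O(1)}$ pairs $(U,U')$, given relative to the cursors. Suppose either that $m=1$, or that the moving group is $G$ and every $U'$ contains $L_m$. Suppose also that, for a fixed $\kappa>0$,*
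$$\sigma\ge R^\kappa\qquad\text{and}\qquad t^{1/s-d}\le mR^{-\kappa}\quad\text{for all }t\in[\sigma,R].\tag{5.3}$$
*Then there is $c>0$ such that the following holds for large $R$. There is a random set of good indices, containing each $w$ with probability at least $1-R^{-c}$. With probability at least $1-R^{-c}$,*
$$h\Big(x;\bigcup_{w\in I}U_w,\bigcup_{w\in I}U_w'\Big)\ge\sum_{w\in I}h(x_w;U_w,U_w')-R^{d-c}\tag{5.4}$$
*holds simultaneously for all sets $I$ of good indices and all choices of $(U_w,U_w')\in\mathcal P$, placed at the cursors of $x_w$, such that either the $U_w$ or the $U_w'$ are pairwise disjoint.*

*Moreover, relative to the cursors of $x$, the pairs of unions in (5.4) belong to a deterministic family of size at most $2^{R^{d-c}}$.*

*Proof.* Put $t_i=\sigma2^{i/d}$, so that $\theta_i$ moves the cursor by at most $t_i$. Choose $\epsilon>0$ with $\epsilon(1+1/s)=\kappa/2$, and put $\ell_i=(t_iR^\epsilon)^{1/s}$.

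*Describing a move.* Let $D_i(y)$ record how $\theta_iy$ differs from $y$ in the other group. It consists of the displacement of that group's cursor and the changes at its cells, omitting the cells of $L_m$. By (5.1), the cocycle has length at most $\ell_i$ with probability $1-O(R^{-\epsilon})$.

If the other group is $G$, this leaves $2^{O(\ell_i)}$ possible records. If it is $G'$, condition on such a value of the cocycle. The expected number of sites with a change outside $L_m$ is at most $\ell_i/m$. The probability of any change at height above $\log(\ell_iR)$ is $O(1/R)$.

In both cases, with probability $1-O(R^{-\epsilon})$, the record belongs to a fixed set $\mathcal D_i$ satisfying
$$\log|\mathcal D_i|=O\big((1+R^\epsilon\ell_i/m)\log R\big)=O\big(t_i^dR^{-\kappa/2}\log R\big).\tag{5.5}$$
We take all displacements recorded in $\mathcal D_i$ to be at most $\ell_i$.

Suppose that $U'\supset L_m$. If $y'\in[y;U,U']$ and $D_i(y')=D_i(y)$, then $\theta_iy'\in[\theta_iy;U,U']$, with the same cells of the orbit on both sides. Indeed, the two moves have the same effect on the cursors and on all cells outside $L_m$. For a pair fixed relative to the cursors of $y$, Lemma 5.1(1) therefore gives, except with probability $2^{-\tau}$,
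$$D_i(y)\in\mathcal D_i\ \Longrightarrow\ h(\theta_iy;U,U')\ge h(y;U,U')-\log|\mathcal D_i|-\tau.\tag{5.6}$$

*The tree of indices.* A node $v$ of height $i$ is a set of $2^i$ indices that agree beyond their first $i$ coordinates. Put $x_v=x_w$, where $w\in v$ has its first $i$ coordinates equal to zero. The children $v_0,v_1$ of $v$ satisfy $x_{v_0}=x_v$ and $x_{v_1}=\theta_ix_v$.

Call $v$ good if $D_i(x_{v_1})\in\mathcal D_i$. Call an index good if all its ancestors are good. Each index is good with probability $1-O(R^{-\epsilon}\log R)$.

Given choices as in the statement, let $(U_v,U_v')$ be the unions over $I\cap v$. For a good index $w\in v$, both cursors of $x_w$ are within $R^{O(1)}$ of those of $x_v$. Seen from $x_v$, the pairs attached to $v$ and its children therefore belong to deterministic families of size $R^{O(2^i)}$. At the root, this proves the last assertion.

Take $\tau_i=C2^i\log R$ with $C$ large. Apply (5.6) and Lemma 5.1(2) to all members of these families, at all nodes. By a union bound, with probability at least $1-1/R$, every choice satisfies at every node
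$$h(x_v;U_v,U_v')\ge h(x_{v_0};U_{v_0},U_{v_0}')+h(x_{v_1};U_{v_1},U_{v_1}')-\log|\mathcal D_i|-2\tau_i.$$
Here the inequality is trivial if $I\cap v_1$ is empty. Otherwise $v$ is good and $U_{v_1}'\supset L_m$, so (5.6) applies.

There are $R^d/t_i^d$ nodes of height $i$, and $2^i\le t_i^dR^{-\kappa}$. By (5.5), the total loss is $O(R^{d-\kappa/2}\log^2R)$. This proves (5.4). ∎

### 5.3. The three obstructions

**Proposition 5.4.** *We have $p\le1/a$.*

*Proof.* Suppose that $p>1/a$. Let $\sigma\to\infty$ and put $\ell=\sigma^K$. Let $R$ be a fixed power of $\sigma$ with $\ell^{b+3}=o(R^q)$. Proposition 5.3 applies with moving group $G$ and $m=1$.

By Lemma 5.2, with probability tending to one, at least half of the indices are good and satisfy
$$h\big(x_w;Q_\sigma(x_w),Q_\ell'(x_w)\times[0,\log\ell)\big)\ge(1-o(1))\sigma^a\log\omega,$$
$$h\big(x_w;Q_R(x),Q_\ell'(x_w)\times[0,3\log\ell)\big)\ge(3-o(1))\ell^b\log\ell.$$
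Let $\nu$ be the number of distinct cubes $Q_\ell'(x_w)$ among these indices.

The cubes $Q_\sigma(x_w)$ are disjoint. Gluing the first estimates and using (5.2) gives
$$\nu\ell^b\log\ell\ge\big(\tfrac12-o(1)\big)R^a\log\omega.$$
Now select one index for each of the $\nu$ cubes, and glue the second estimates. This gives
$$R^a\log\omega\ge(3-o(1))\nu\ell^b\log\ell-o(R^a).$$
The two inequalities are incompatible. ∎

**Proposition 5.5.** *If $q>1/b$, then $p\le1/(a+q)$.*

*Proof.* Otherwise, choose $\lambda\in(0,q)$ with $\lambda>1/p-a$. Let $\rho\to\infty$ and put $m=\rho^\lambda$. Let $\sigma$ be a small fixed positive power of $\rho$, such that $\sigma^K\le m$ and $\sigma^bm=o(\rho^q)$.

*Step 1: moving the cursor of $G$.* Apply Proposition 5.3 with large scale $\rho$, small scale $\sigma$, and this value of $m$. Condition (5.3) holds because $\lambda>\max(0,1/p-a)$.

Use the pairs $(Q_\sigma(x_w),L_m)$. By Lemma 5.2(1), each index has probability at least $1-\rho^{-c_1}$, for some $c_1>0$, of being good and contributing at least $\sigma^a\log\omega-O(\log\rho)$. Markov's inequality and (5.4) give $c_2>0$ such that, with probability $1-o(1)$,
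$$h(x;Q_\rho(x),L_m)\ge\rho^a\log\omega-\rho^{a-c_2}.\tag{5.7}$$

*Step 2: moving the cursor of $G'$.* Put $R=\rho^K$. Since $q>1/b$, Proposition 5.3 applies to $G'$ at scales $\sigma$ and $R$, with its parameter $m$ equal to $1$. We now write $x_w$ for the points obtained by moving the cursor of $G'$.

By Lemma 5.2 and (5.7), with probability tending to one, at least half of the indices are good and satisfy
$$h\big(x_w;Q_\rho(x_w),Q_R'(x)\times[0,\log R)\big)\ge(1-o(1))\rho^a\log\omega,\tag{5.8}$$
$$h\big(x_w;Q_\rho(x_w),L_m\big)\ge\rho^a\log\omega-\rho^{a-c_2},\tag{5.9}$$
$$h\big(x_w;Q_\rho(x_w),Q_\sigma'(x_w)\times\{\log m\}\big)\ge(1-o(1))\sigma^b.\tag{5.10}$$
Let $U$ be the union of the cubes $Q_\rho(x_w)$ over these indices.

Select one index for each distinct cube. Gluing (5.8) and using (5.2) gives $|U|=O(R^b\log R)$. Hence $|U|\rho^{-c_2}=o(R^b)$, and gluing (5.9) gives
$$h(x;U,L_m)\ge|U|\log\omega-o(R^b).$$

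Next use all the indices. The sets of $G'$-cells in (5.10) are disjoint. Their union $U'$ satisfies
$$h(x;U,U')\ge\big(\tfrac12-o(1)\big)R^b.$$

The sets $U'$ and $L_m$ are disjoint. By the last assertion of Proposition 5.3, we may apply Lemma 5.1(2) simultaneously to all the possible pairs, with $\tau=o(R^b)$. We obtain
$$h(x;U,L_m\cup U')\ge|U|\log\omega+\big(\tfrac12-o(1)\big)R^b.$$
This contradicts (5.2). ∎

**Proposition 5.6.** *We have $pq\le a/(b+1)$.*

*Proof.* Consider the finite subrelation in which the $G$-cursor and the $G$-cells may change inside $Q_R(x)$. Let $y$ be uniform in the class of $x$. It has the same law as $x$. It is obtained from $x$ by an element of length $O(R^a)$ that is independent of the $X_0$-coordinate. By (5.1), for each $\epsilon>0$, the $G'$-distance from $x$ to $y$ is at most $R^{a/p+\epsilon}$ with probability $1-o(1)$.

Fix $0<\lambda<q$ and put $m=R^\lambda$. For $u\in[0,m)^b$, let $\iota_u$ flip the digit of height $\log m$ at position $u$ relative to the $G'$-cursor. This involution costs $O(m)$ in $G'$. By (5.1), the point $\iota_uy$ stays in the class with probability $1-o(1)$, uniformly in $u$.

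The lamp values of $y$ and $\iota_uy$ at this site differ by $m$. At least one of them differs by at least $m/2$ from the value of $x$ at the same site. Since $y$ is uniform in the class, it has this property with probability at least $1/2-o(1)$.

For large $R$, with probability at least $1/4$, the property therefore holds for at least a quarter of the positions $u$. The $G'$-distance from $x$ to $y$ is then at least $m^{b+1}/8$. Hence $\lambda(b+1)\le a/p+\epsilon$. Let $\lambda\to q$ and $\epsilon\to0$. ∎

### 5.4. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Existence follows from Propositions 4.1 and 4.2.

Conversely, Proposition 5.4 gives $p\le1/a$, and (P5) gives $q\le a/b$. Proposition 5.5 gives $q\le1/b$ or $p\le1/(a+q)$.

It remains to bound $pq$. For $a=1$, use Proposition 5.6. For $a\ge2$ and $q\le1/b$, we have $pq\le1/(2b)\le1/(b+1)$. In the remaining case, $pq\le q/(a+q)\le1/(b+1)$, because $q\le a/b$. ∎

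*Proof of Corollary C.* Set $p=q$ in Theorem B. If $a=b=1$, the conditions reduce to $p^2<1/2$. If $a\ge\max(2,b)$, the condition $p<1/a$ implies the others, since $a^2\ge b+1$.

Suppose that $a<b$, and let $t$ be the positive root of $t(a+t)=1$. Then $t>1/(a+1)\ge1/b$, so the last condition becomes $p<t$. Together with $p<a/b$, it implies the other two. ∎

## 6. Comments and questions

The existence statements of Theorems A and B can be used as input for [CD26, Theorem A]. They therefore persist when the same sequence of lamplighter, lampjuggler or lampcloner constructions is applied to both groups.

Our methods lose subpolynomial factors. They do not decide the boundary in Theorem B, apart from the line $q=a/b$, which (P5) excludes.

**Question 6.1.** Is the supremum in Corollary C ever attained?

We have only constructed couplings with exponents below $1$. For two lampshufflers over $\mathbb Z^a$ and $\mathbb Z^b$ with $a>b$, [CD26, Theorem C] allows any second exponent $q<a/b$. We do not know whether this extends to all the pairs in Theorem A. The first case to examine has equal degrees.

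**Question 6.2.** Are $\mathsf{Shuffler}(\mathbb Z^d)$ and $\mathbb Z\wr\mathbb Z^d$ $\mathrm L^1$ orbit equivalent?

Lampcloners are not covered. Their lamp group over a box of volume $V$ has order $2^{\Theta(V^2)}$, so the encodings of Section 3 do not apply.

**Question 6.3.** What is the analogue of Theorem B when one of the groups is a lampcloner over $\mathbb Z^d$?

## References

[BKPTW20] A. Berger, W. Kuszmaul, A. Polak, J. Tidor, N. Wein, *Memoryless worker-task assignment with polylogarithmic switching cost*, arXiv:2008.10709.

[CD25] C. Correia, V. Dumoncel, *Isoperimetric profiles of lamplighter-like groups*, arXiv:2506.13235.

[CD26] C. Correia, V. Dumoncel, *On quantitative orbit equivalence for lamplighter-like groups*, arXiv:2604.14945.

[Cor25] C. Correia, *On the absence of quantitatively critical measure equivalence couplings*, arXiv:2411.07689.

[Cor26] C. Correia, *On tail behaviour of cocycles in measure subgroup couplings between amenable groups*, arXiv:2612.31073.

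[DKLMT22] T. Delabie, J. Koivisto, F. Le Maître, R. Tessera, *Quantitative measure equivalence between amenable groups*, Ann. H. Lebesgue 5 (2022).

[DKT25] T. Delabie, J. Koivisto, R. Tessera, *Measure equivalence and sofic approximations*, arXiv:2506.21750.

[DLIT25] T. Delabie, C. Llosa Isenrich, R. Tessera, *$L^p$ measure equivalence of nilpotent groups*, arXiv:2505.17865.

[DPT10] Y. Dodis, M. Pătraşcu, M. Thorup, *Changing base without losing space*, STOC 2010.

[Dud09] J. Duda, *Asymmetric numeral systems*, arXiv:0902.0271.

[Ers03] A. Erschler, *On isoperimetric profiles of finitely generated groups*, Geom. Dedicata 100 (2003).

[EZ21] A. Erschler, T. Zheng, *Isoperimetric inequalities, shapes of Følner sets and groups with Shalom's property $H_{\mathrm{FD}}$*, Ann. Inst. Fourier 70.

[GT24] A. Genevois, R. Tessera, *Lamplighter-like geometry of groups*, arXiv:2401.13520.

[Jia26] C. Jiao, *Sharp iterated-logarithmic thresholds for quantitative measure and orbit equivalence between integer lattices*, arXiv:2609.15816.

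[Pat08] M. Pătraşcu, *Succincter*, FOCS 2008.

[PD06] M. Pătraşcu, E. Demaine, *Logarithmic lower bounds in the cell-probe model*, SIAM J. Comput. 35 (2006).

[Sha04] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004).

[TW24] R. Tucker-Drob, K. Wróbel, *Measurable splittings and the measured group theoretic structure of wreath products*, preprint, 2024.
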